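\documentclass{amsart}

\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\begin{document}

\title[Mixed norms of the lattice point discrepancy]{A short proof of the mixed $L^{p}(L^{2})$ estimates for the lattice point discrepancy}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Colzani, Gariboldi and Gigante estimated the lattice point discrepancy of a smooth convex body in a norm which is $L^2$ in the dilations and $L^p$ in the translations. We deduce all three parts of their theorem, with the same exponents, from a single inequality for the partial sums of the Fourier series of the discrepancy. The proof needs no analytic families of functions, no vector valued interpolation, and only the first term of the stationary phase expansion.
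\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega$ be a convex body in $\mathbb{R}^{d}$, $d\geq2$. When the number of integer points in $r\Omega-x$ is approximated by the volume, the error is the discrepancy
\[
\mathcal{D}(r\Omega-x)=\sum_{k\in\mathbb{Z}^{d}}\chi_{r\Omega-x}(k)-r^{d}|\Omega| .
\]
We shall work with its normalized version
\[
F(r,x)=r^{-(d-1)/2}\,\mathcal{D}(r\Omega-x),\qquad r>0,\quad x\in\mathbb{T}^{d}=\mathbb{R}^d/\mathbb{Z}^d .
\]

Write $e(t)=\exp(2\pi it)$. Given a probability measure $\mu$ on the line, set $\widehat\mu(\zeta)=\int e(-\zeta r)\,d\mu(r)$, and let $\mu_{H,R}$ be the image of $\mu$ under the map $r\mapsto R+Hr$. Thus $|\widehat\mu_{H,R}(\zeta)|=|\widehat\mu(H\zeta)|$. The quadratic mean and the mixed norm of a function $f(r,x)$ are
\[
[f]_{H,R}(x)=\left\{\int_{\mathbb R}|f(r,x)|^{2}d\mu_{H,R}(r)\right\}^{1/2},
\qquad
\|f\|_{p;H,R}=\left\{\int_{\mathbb T^d}[f]_{H,R}(x)^{p}dx\right\}^{1/p},
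\]
with a supremum when $p=+\infty$. We usually drop $H$ and $R$, and write $[f]$ and $\|f\|_p$. Our purpose is to give a simple proof of the main theorem of L.~Colzani, B.~Gariboldi and G.~Gigante in \cite{CGG}.

\begin{theorem}\label{main}
Let $\mu$ be a Borel probability measure supported in an interval $0<\varepsilon<r<\delta$, such that $|\widehat\mu(\zeta)|\leq B(1+|\zeta|)^{-\beta}$ for some $\beta\geq0$ and $B>0$. Let $\Omega$ be a convex body with the origin in its interior, whose boundary is smooth and has strictly positive Gaussian curvature. Let $A$ and $\alpha$ be given by the table
\[
\begin{array}{llll}
d=2, & 0\leq\beta<1, & A=4/(1-\beta), & \alpha=(1+\beta)/4,\\
d=2, & \beta=1, & A=+\infty, & \alpha=1,\\
d=2, & \beta>1, & A=+\infty, & \alpha=1/2,\\[4pt]
d=3, & 0\leq\beta\leq1/2, & A=(3-2\beta)/(1-\beta), & \alpha=1/A,\\
d=3, & 1/2\leq\beta<1, & A=6/(2-\beta), & \alpha=(1+\beta)/6,\\
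d=3, & \beta=1, & A=6, & \alpha=5/6,\\
d=3, & \beta>1, & A=6, & \alpha=1/3,\\[4pt]
d\geq4, & 0\leq\beta<1, & A=(2d-4\beta)/(d-1-2\beta), & \alpha=1/A,\\
d\geq4, & \beta=1, & A=(2d-4)/(d-3), & \alpha=(d-1)/(2d-4),\\
d\geq4, & \beta>1, & A=(2d-4)/(d-3), & \alpha=1/A.
\end{array}
\]

\noindent (1) There is a constant $C$ such that, for all $1\leq p<A$ and $H,R\geq1$,
\[
\|F\|_{p}\leq C\left(\frac1p-\frac1A\right)^{-\alpha}.
\]
For $0<p<1$ the same holds with $C$ depending on $p$.

\noindent (2) There is a constant $C$ such that, for all $H,R\geq1$,
\[
\|F\|_{A}\leq
\begin{cases}
C\log^{\alpha}(1+R) & \text{if }\beta>0\text{ or }H\leq R,\\
C\log^{\alpha}(R+H) & \text{in every case.}
\end{cases}
\]

\noindent (3) If $\beta>0$, there is a function $\mathcal G\geq0$ such that, for every $0<p<A$, the functions $[F]_{H,R}^2$ converge to $\mathcal G$ in $L^{p/2}(\mathbb T^d)$ as $H\to+\infty$, uniformly in $R\geq1$. Consequently, again uniformly in $R\geq1$,
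\[
\lim_{H\to+\infty}\|F\|_{p}=\left\{\int_{\mathbb T^d}\mathcal G(x)^{p/2}dx\right\}^{1/p}.
\]
\end{theorem}

This differs from the wording of \cite[Theorem 1.1]{CGG} in two points, and in both the literal statement needs a correction. First, the hypothesis on the origin is not listed there. It is used in the proof, see \cite[Lemma 3.5]{CGG}, and it is explicit in the companion paper \cite{CGG2}. Remark \ref{origin} shows that the theorem fails without it. Second, the bound $C\log^\alpha(1+R)$ is stated there for all $\beta\geq0$ and $H,R\geq1$, while the argument given leads to $C\log^\alpha(R+H)$. We prove the bound as stated for every $\beta>0$, and Remark \ref{betazero} shows that it is false for $\beta=0$.

The proof in \cite{CGG} expands $F$ into a number of terms which grows with the dimension, and embeds each term in an analytic family. Part (1) is obtained from four lemmas based on complex interpolation of vector valued spaces, part (2) by extrapolation from (1), and part (3) by a new expansion and a new interpolation.

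We go in the opposite direction, and start at the critical index. If $S_N$ is the part of the Fourier series of $F$ with frequencies $|n|<N$, then
\begin{equation}\label{two}
\|F-S_N\|_2\leq CN^{-1/2},\qquad \|S_N\|_A\leq C\log^\alpha(2N).
\end{equation}
The first inequality is immediate from Parseval's identity. The second rests on a short counting lemma. Each part of the theorem then takes a few lines, which are the same for all ten rows of the table. Part (1) is H\"older's inequality applied to a telescoping series. This series converges uniformly in $H$ and $R$, which reduces (3) to the obvious case of a finite sum. Part (2), with $\log^\alpha(R+H)$, follows by taking for $N$ a power of $R+H$. One more lemma, which has no counterpart in \cite{CGG} and is used for nothing else, removes $H$ from the logarithm.

\section{Previous results}

We recall the results closest to Theorem \ref{main}, and the sources of the ideas used below. For a recent survey see \cite{Schlie}.

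D.~G.~Kendall in \cite{Kendall} introduced the Fourier expansion in the translation variable, and proved that the normalized discrepancy of an oval is bounded in $L^2$. M.~Huxley in \cite{Huxley4} proved that in the plane the $L^4$ norm is $O(\log^{1/4}r)$, and X.~Wu in \cite{Wu} gave a simple direct proof of this. L.~Brandolini, L.~Colzani, G.~Gigante and G.~Travaglini in \cite{BCGT} obtained the analogous result in every dimension, with critical index $2d/(d-1)$.

For averages over the dilations of a planar domain, W.~Nowak in \cite{Nowak} showed that the quadratic mean of the normalized discrepancy over long intervals is bounded, and P.~Bleher in \cite{Bleher} found its asymptotic behavior. Over the interval $[R,R+1]$ the bound is $C\log^{1/2}R$, by Huxley \cite{Huxley2}. Higher dimensions were studied by A.~Iosevich, E.~Sawyer and A.~Seeger in \cite{ISS}.

The only proof of Theorem \ref{main} known to us is the original one, and we keep two of its ideas. One is to estimate a quadratic mean through the Fourier coefficients of its square, and the other is to exploit the convexity of the square of the support function. In particular, inequality \eqref{decay} below is a version of \cite[Lemma 3.7]{CGG}, which we prove anew.

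The remaining devices are standard. Choosing a frequency cutoff according to the level in Chebyshev's inequality is an argument of Marcinkiewicz type, often associated with J.~Bourgain \cite{Bourgain}. Lemma \ref{sandwich} is a form of the classical smoothing of the counting function; compare \cite{Hlawka} and \cite[Remark 3.2]{CGG}. The approximation by finite sums in (3) is the usual way to handle almost periodic functions, as in \cite{Bleher}. Controlling nearly equal frequencies by counting integer points in the polar body, as in Lemma \ref{long}, is familiar from mean square estimates; see \cite{Nowak} and \cite{ISS}.

\begin{example}
The unit mass at $r=1$ has $\beta=0$, so that $A=2d/(d-1)$ and $\alpha=1/A$. With $H=1$ the theorem gives the estimates of \cite{Huxley4} and \cite{BCGT} mentioned above, for smooth boundaries.
\end{example}

\begin{example}
If $\mu$ has a smooth density which is positive on $[1,2]$, one can take $\beta>1$. For $d=2$ and $H=1$, part (2) is the estimate of \cite{Huxley2}, uniformly in the translation.
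\end{example}

\section{Proof of the theorem}

The letters $c$ and $C$ denote positive constants which depend only on $\Omega$, $\varepsilon$, $\delta$, $\beta$ and $B$. Unless otherwise stated, the lemmas hold for all $H\geq1$ and $R\geq0$. Put
\[
b=\min\{\beta,1\},\qquad
\ell=\begin{cases}1&\text{if }\beta=1,\\0&\text{if }\beta\neq1.\end{cases}
\]
Then the table reduces to two cases:
\[
\begin{array}{llll}
\text{(I)} & d\leq2+2b, & A=\dfrac{2d}{d-1-b}\in[4,+\infty], & 2\alpha=\ell+\dfrac{1+b}{d};\\[10pt]
\text{(II)} & d>2+2b, & A=2+\dfrac{2}{d-1-2b}\in(2,4), & \alpha A=1+\ell(A-2).
\end{array}
\]
In both cases $1/2-1/A\leq1/d$.

Let $g(\xi)=\sup_{y\in\Omega}\xi\cdot y$ be the support function of $\Omega$. It is Lipschitz, homogeneous of degree one, and $c|\xi|\leq g(\xi)\leq C|\xi|$. At every $\xi\neq0$ it is smooth, and its Hessian is positive semidefinite with kernel $\mathbb R\xi$; see \cite[Section 2.5]{Schneider}. We also need the classical stationary phase formula, see \cite{Hlawka}, \cite{Herz} or \cite[Section 7.7]{Hormander}: for $|\xi|\geq\varepsilon$,
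\begin{equation}\label{phase}
\widehat\chi_\Omega(\xi)=a(\xi)e(-g(\xi))+\overline{a(-\xi)}\,e(g(-\xi))+O\big(|\xi|^{-(d+3)/2}\big).
\end{equation}
Here $a(\xi)=(2\pi)^{-1}e((d+1)/8)K(\xi)^{-1/2}|\xi|^{-(d+1)/2}$, and $K(\xi)$ is the Gaussian curvature of $\partial\Omega$ at the point with outer normal $\xi/|\xi|$.

The function $F(r,\cdot)$ has mean zero, and by periodization its Fourier coefficient at $n\neq0$ is $r^{(d+1)/2}\widehat\chi_\Omega(rn)$. For real $N\geq1$ define
\begin{align*}
S_N(r,x)&=\sum_{0<|n|<N}r^{(d+1)/2}\widehat\chi_\Omega(rn)\,e(n\cdot x),\\
U_N(r,x)&=\sum_{0<|n|<N}a(n)\,e(n\cdot x-rg(n)).
\end{align*}
Note that $S_1=U_1=0$.

\begin{lemma}\label{easy}
If $1\leq M\leq N$, then
\[
\|F-S_M\|_2+\|U_N-U_M\|_2\leq CM^{-1/2},\qquad
\|S_N-2\operatorname{Re}U_N\|_A\leq CH^{-1}.
\]
\end{lemma}

\begin{proof}
On the support of $\mu_{H,R}$ one has $r\geq\varepsilon H$. By \eqref{phase}, the Fourier coefficients of $F(r,\cdot)$ and $U_N(r,\cdot)$ are $O(|n|^{-(d+1)/2})$, and the first estimate follows from Parseval's identity. The coefficients of $S_N-2\operatorname{Re}U_N$ are $O(H^{-1}|n|^{-(d+3)/2})$. The exponent $A'$ conjugate to $A$ is at least $2d/(d+2)$, hence $\sum_{n\neq0}|n|^{-A'(d+3)/2}$ converges. By the Hausdorff--Young inequality, for each $r$ this difference has norm at most $CH^{-1}$ in $L^A(\mathbb T^d)$. Since $A\geq2$, Minkowski's integral inequality gives the second estimate.
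\end{proof}

The next lemma says that $g(n+k)$ is seldom close to $g(n)$. Set
\[
w(t)=(1+|t|)^{-\beta},\qquad \langle k\rangle=2+|k|,\qquad
\lambda(k)=\langle k\rangle^{-b}\log^\ell\langle k\rangle,
\]
so that $w(|k|)\leq\int_0^1w(|k|t)\,dt\leq C\lambda(k)$.

\begin{lemma}\label{count}
For every $M\geq1$ and $k\in\mathbb Z^d$,
\[
\sum_{|n|\leq M}w\big(g(n+k)-g(n)\big)\leq CM^d\lambda(k).
\]
\end{lemma}

\begin{proof}
The case $k=0$ is trivial. If $|k|\geq C_0M$ with $C_0$ large, then $g(n+k)-g(n)\geq c|k|$ and every term is at most $C\lambda(k)$. Assume then that $0<|k|<C_0M$, and put $\varphi(\xi)=g(\xi+k)^2-g(\xi)^2$. Since $g$ is Lipschitz, and since $g(\xi+k)+g(\xi)\leq CM$ for $|\xi|\leq dM$, the sum is at most
\begin{equation}\label{integral}
C\int_{|\xi|\leq dM}w\big(g(\xi+k)-g(\xi)\big)\,d\xi\leq C\int_{|\xi|\leq dM}w\big(\varphi(\xi)/M\big)\,d\xi .
\end{equation}

For a unit vector $\omega$, at every $\xi\neq0$ one has
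\begin{equation}\label{convex}
\partial_\omega^2(g^2)=2(\partial_\omega g)^2+2g\,\partial_\omega^2g\geq c .
\end{equation}
Indeed, both summands are nonnegative. The second vanishes only if $\omega=\pm\xi/|\xi|$, and then the first equals $2g(\xi/|\xi|)^2>0$. The lower bound is uniform by homogeneity of degree zero and compactness.

Now take $\omega=k/|k|$. On a line $\xi=\xi_0+\tau\omega$ which avoids the origin,
\[
\partial_\omega\varphi(\xi)=\int_0^{|k|}\partial_\omega^2(g^2)(\xi+t\omega)\,dt\geq c|k| .
\]
Hence on this line $|\varphi|\geq c|k||\tau-\tau_0|$ for some $\tau_0$. The line meets the ball $\{|\xi|\leq dM\}$ in a segment of length at most $2dM$. Since $w(t)$ is nonincreasing in $|t|$, the integral of $w(\varphi/M)$ over this segment is at most
\[
\int_{-dM}^{dM}w\big(c|k|\tau/M\big)\,d\tau\leq CM\lambda(k).
\]
By Fubini's theorem, \eqref{integral} is at most $CM^{d}\lambda(k)$.
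\end{proof}

We can now prove the second inequality in \eqref{two}.

\begin{lemma}\label{critical}
For every $N\geq1$ one has $\|S_N\|_A\leq C\log^\alpha(2N)$.
\end{lemma}

\begin{proof}
By Lemma \ref{easy} we may replace $S_N$ with $U_N$. The function $V_N=[U_N]^2$ is a trigonometric polynomial with frequencies $|k|<2N$, and
\begin{equation}\label{coefficients}
\widehat V_N(k)=\sum_{\substack{0<|m|,|n|<N\\ m-n=k}}a(m)\overline{a(n)}\,\widehat\mu_{H,R}\big(g(m)-g(n)\big).
\end{equation}
Recall that $|\widehat\mu_{H,R}(t)|\leq Bw(Ht)\leq Bw(t)$. If $|n|\leq|m|$ and $2^j\leq|n|<2^{j+1}$, then $|m|\geq(2^j+|k|)/3$. Apply Lemma \ref{count} to each of these groups of terms, and do the same, with $-k$ in place of $k$, for the terms with $|m|<|n|$. This gives
\begin{equation}\label{decay}
|\widehat V_N(k)|\leq C\lambda(k)\sum_{j\geq0}\frac{2^{j(d-1)/2}}{(2^j+|k|)^{(d+1)/2}}
\leq C\langle k\rangle^{-1-b}\log^\ell\langle k\rangle .
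\end{equation}

In case (I), the exponent conjugate to $A/2$ is $q=d/(1+b)\in[1,2]$. By the Hausdorff--Young inequality,
\[
\|U_N\|_A^2=\|V_N\|_{L^{A/2}}
\leq C\Big\{\sum_{|k|<2N}\langle k\rangle^{-d}\log^{\ell q}\langle k\rangle\Big\}^{1/q}
\leq C\log^{\ell+1/q}(2N),
\]
and $\ell+1/q=2\alpha$.

In case (II), Parseval's identity and \eqref{decay} give, for every $M\geq1$,
\[
\|U_M\|_4^4=\|V_M\|_{L^2}^2\leq CM^{d-2-2b}\log^{2\ell}(2M).
\]
Split $U_N$ into $U_{\min\{M,N\}}$ and a remainder, whose norm $\|\cdot\|_2$ is at most $CM^{-1/2}$ by Lemma \ref{easy}. By Chebyshev's inequality,
\[
\big|\{x:[U_N](x)>t\}\big|\leq Ct^{-4}M^{d-2-2b}\log^{2\ell}(2M)+Ct^{-2}M^{-1}.
\]
For $t\geq3$ choose $M=(t/\log^\ell t)^{A-2}$. Then $1\leq M\leq t^2$ and $M^{d-1-2b}=t^2/\log^{2\ell}t$, so that both terms are at most $Ct^{-2}M^{-1}=Ct^{-A}\log^{\ell(A-2)}t$. Since trivially $[U_N]\leq CN^d$,
\[
\|U_N\|_A^A\leq3^A+C\int_3^{CN^d}\log^{\ell(A-2)}(t)\,\frac{dt}{t}\leq C\log^{1+\ell(A-2)}(2N),
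\]
and $1+\ell(A-2)=\alpha A$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(1)]
Since $\|F\|_p$ is nondecreasing in $p$, we may assume that $2\leq p<A$. Define $\theta\in(0,1]$ by $1/p=\theta/2+(1-\theta)/A$, and put $N_j=2^{j/\theta}$. By H\"older's inequality and \eqref{two},
\[
\|S_{N_{j+1}}-S_{N_j}\|_p\leq CN_j^{-\theta/2}\log^{\alpha(1-\theta)}(2N_{j+1})\leq C\,2^{-j/2}\left(\frac{j+1}{\theta}\right)^{\alpha}.
\]
Since $\|F-S_{N_j}\|_2\to0$, the triangle inequality and Fatou's lemma give
\begin{equation}\label{tail}
\|F-S_{N_J}\|_p\leq C\theta^{-\alpha}\sum_{j\geq J}2^{-j/2}(j+1)^\alpha .
\end{equation}
It remains to take $J=0$, and to observe that $S_{N_0}=0$ and $\theta\geq1/p-1/A$.
\end{proof}

At the critical index, the discrepancy is controlled by a single partial sum.

\begin{lemma}\label{sandwich}
Let $H,R\geq1$, $\eta=(R+H)^{-d}$ and $N=\eta^{-d}$. Then
\[
\|F\|_{A;H,R}\leq C\big(1+\|S_N\|_{A;H,R-\eta}+\|S_N\|_{A;H,R+\eta}\big).
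\]
\end{lemma}

\begin{proof}
Fix $0<\rho\leq1$ such that $\Omega$ contains the ball $\{|y|\leq\rho\}$. If $r\geq1$ and $|y|\leq\rho\eta$, then by convexity
\[
(r-\eta)\Omega-x-y\ \subset\ r\Omega-x\ \subset\ (r+\eta)\Omega-x-y .
\]
For $r$ in the support of $\mu_{H,R}$, the volumes of these three sets differ by at most $Cr^{d-1}\eta\leq C$. Counting their integer points, one obtains
\[
|F(r,x)|\leq C+C\sum_\pm|F(r\pm\eta,x+y)| ,
\]
and therefore
\[
[F]_{H,R}(x)\leq C+C\sum_\pm[S_N]_{H,R\pm\eta}(x+y)+C\sum_\pm[F-S_N]_{H,R\pm\eta}(x+y).
\]
Average this over the ball $\{|y|\leq\rho\eta\}$. By the Cauchy--Schwarz inequality and Lemma \ref{easy}, the average of the last sum is at most $C\eta^{-d/2}N^{-1/2}=C$ for every $x$. Averaging does not increase the $L^A(\mathbb T^d)$ norm of the first sum, and the lemma follows.
\end{proof}

Lemmas \ref{critical} and \ref{sandwich} already give the bound $C\log^\alpha(R+H)$. The only purpose of the next lemma is to remove $H$ from it. We use the classical estimate of E.~Hlawka \cite{Hlawka}, see also \cite[Theorem 7.7.16]{Hormander}: if a convex body $\Gamma$ has the origin in its interior and a smooth boundary with strictly positive Gaussian curvature, then $t\Gamma$ contains $|\Gamma|t^d+O((1+t)^{d-2+2/(d+1)})$ integer points. By \eqref{convex}, this applies to $\Gamma=\{g\leq1\}$.

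\begin{lemma}\label{long}
If $\beta>0$ and $1\leq N\leq(2H)^{d^2}$, then $\|S_N\|_A\leq C$.
\end{lemma}

\begin{proof}
Let $W=U_{M'}-U_M$, with $1\leq M\leq N$ and $M\leq M'\leq2M$. By Lemma \ref{easy} and a dyadic decomposition of $U_N$, it suffices to prove that $\|W\|_A\leq CM^{-c}$. The Fourier coefficients of $V=[W]^2$ are given by \eqref{coefficients}, with the sum over $M\leq|m|,|n|<M'$. They vanish for $|k|\geq4M$, and by Lemma \ref{count} they are at most $CM^{-1}\lambda(k)$ in modulus. Hence
\begin{equation}\label{upper}
\Big\{\sum_k|\widehat V(k)|^{d/b}\Big\}^{b/d}\leq CM^{-1}\log^2(2M).
\end{equation}

Put $\kappa=1/d^2$, so that $HM^{-\kappa}\geq1/2$ and $d-2+2/(d+1)\leq d-1-\kappa$. By Hlawka's estimate, at most $CM^{d-1-\kappa}$ of the points $|m|<2M$ have $g(m)$ in a given interval of length $M^{-\kappa}$. For each of the $O(M^d)$ points $n$, group the points $m$ according to the integer part $j$ of $M^\kappa|g(m)-g(n)|$. In such a group $w(H(g(m)-g(n)))\leq C(1+j)^{-b}$. Since $|a(m)a(n)|\leq CM^{-d-1}$,
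\begin{equation}\label{lower}
\sum_k|\widehat V(k)|\leq CM^{d-2-\kappa}\sum_{0\leq j\leq CM^{1+\kappa}}(1+j)^{-b}\leq CM^{d-1-b-b\kappa}\log(2M).
\end{equation}
By \eqref{upper}, \eqref{lower} and H\"older's inequality, for each fixed $1\leq q<d/b$ there is $\sigma>0$ such that
\[
\Big\{\sum_k|\widehat V(k)|^{q}\Big\}^{1/q}\leq CM^{d/q-1-b-\sigma}.
\]
In case (I) take $q=d/(1+b)$. The Hausdorff--Young inequality gives $\|W\|_A^2\leq CM^{-\sigma}$. In case (II) take $q=2$, which gives $\|W\|_4^4\leq CM^{d-2-2b-2\sigma}$. Since $\|W\|_2\leq CM^{-1/2}$ and $(d-1-2b)(A-2)=2$, H\"older's inequality yields
\[
\|W\|_A^A\leq\|W\|_2^{4-A}\|W\|_4^{2A-4}\leq CM^{-\sigma(A-2)}. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(2)]
Lemmas \ref{sandwich} and \ref{critical}, with $N=(R+H)^{d^2}$, give $\|F\|_A\leq C\log^\alpha(R+H)$. If $H\leq R$, this is at most $C\log^\alpha(1+R)$. If $H>R$ and $\beta>0$, then $N\leq(2H)^{d^2}$, and Lemmas \ref{sandwich} and \ref{long} give the stronger bound $\|F\|_A\leq C$.
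\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(3)]
Again we may assume that $2\leq p<A$. Collecting the terms with the same value of $g$, write $2\operatorname{Re}U_N$ as a finite sum
\[
\sum_{\tau>0}\Big(f_{N,\tau}(x)e(-\tau r)+\overline{f_{N,\tau}(x)}\,e(\tau r)\Big),
\qquad
f_{N,\tau}(x)=\sum_{\substack{|n|<N\\ g(n)=\tau}}a(n)e(n\cdot x).
\]
Since $\beta>0$, for every $t\neq0$ one has $|\widehat\mu_{H,R}(t)|\leq Bw(Ht)\to0$ as $H\to+\infty$. Hence, for fixed $N$ and uniformly in $x$ and $R$,
\[
\lim_{H\to+\infty}[2\operatorname{Re}U_N](x)=u_N(x),\qquad\text{where }\ u_N(x)=\Big\{2\sum_{\tau>0}|f_{N,\tau}(x)|^2\Big\}^{1/2}.
\]
Let $\gamma_J$ be the right hand side of \eqref{tail}. It does not depend on $H$ and $R$, and it tends to zero as $J\to+\infty$. By \eqref{tail} and Lemma \ref{easy}, $\|F-2\operatorname{Re}U_{N_J}\|_p\leq\gamma_J+CH^{-1}$, so that
\[
\limsup_{H\to+\infty}\ \sup_{R\geq1}\big\|[F]_{H,R}-u_{N_J}\big\|_{L^p}\leq\gamma_J .
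\]
In particular $\|u_{N_I}-u_{N_J}\|_{L^p}\leq\gamma_I+\gamma_J$, and the sequence $u_{N_J}$ has a limit $u$ in $L^p(\mathbb T^d)$. Letting $J\to+\infty$, we see that $[F]_{H,R}\to u$ in $L^p(\mathbb T^d)$ as $H\to+\infty$, uniformly in $R$. This also shows that $u$ does not depend on $p$. Finally, with $\mathcal G=u^2$,
\[
\big\|[F]^2-\mathcal G\big\|_{L^{p/2}}\leq\big\|[F]-u\big\|_{L^p}\big\|[F]+u\big\|_{L^p}\longrightarrow0 ,
\]
uniformly in $R$.
\end{proof}

\section{Concluding remarks}

\begin{remark}
The proof identifies the limit function as
\[
\mathcal G(x)=2\sum_{\tau>0}\Big|\sum_{g(n)=\tau}a(n)e(n\cdot x)\Big|^2 .
\]
Indeed, by the triangle inequality and Parseval's identity, the square root of the right hand side differs from $u_N$ by $O(N^{-1/2})$ in $L^2(\mathbb T^d)$. Expanding the squares, one finds the Fourier series in \cite[Lemma 3.13]{CGG}.
\end{remark}

\begin{remark}\label{betazero}
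For $\beta=0$, the bound $C\log^\alpha(1+R)$ need not hold uniformly in $H$. Let $\Omega$ be the unit disc in the plane and $\mu$ the unit mass at $r=1$, so that $A=4$. With $R=1$, this bound would say that $F(r,\cdot)$ is bounded in $L^4(\mathbb T^2)$ for $r\geq2$.

Following a classical idea, see G.~H.~Hardy \cite{Hardy}, use Dirichlet's theorem on simultaneous approximation to find integers $r_j\to+\infty$ such that $e(r_j|n|)\to1$ for every $n\in\mathbb Z^2$. By \eqref{phase} and dominated convergence, $F(r_j,\cdot)$ converges in $L^2(\mathbb T^2)$ to $\pi^{-1}\cos(3\pi/4)f$, where
\[
f(x)=\sum_{n\neq0}|n|^{-3/2}e(n\cdot x).
\]
The Fourier coefficients of $f^2$ are $\sum_{n\neq0,k}|n|^{-3/2}|k-n|^{-3/2}\geq c\langle k\rangle^{-1}$, and they are not square summable. Hence $f\notin L^4(\mathbb T^2)$, and by Fatou's lemma $\|F(r_j,\cdot)\|_{L^4}\to+\infty$.
\end{remark}

\begin{remark}\label{origin}
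The hypothesis on the origin cannot simply be omitted. Let $\Omega$ be the unit disc centered at $(1,0)$. Formula \eqref{phase} still holds, with $g(n)=|n|+n_1$. Let $\psi$ be a smooth even probability density supported in $[-1,1]$ with $\widehat\psi\geq0$, and let $d\mu(r)=\psi(r-2)\,dr$, so that one can take $\beta>1$. With the integers $r_j$ of the previous remark, take $H=1$ and $R=r_j-2$, and define
\[
h_j(x)=\int_{\mathbb R}F(r,x)\psi(r-r_j)\,dr .
\]
Then $|h_j|\leq[F]$. Let $\Phi_N$ be the product Fej\'er kernel of order $N$ on $\mathbb T^2$, with $N$ large. If part (1) of the theorem were true for this disc, H\"older's inequality with $p=\log N$ would give
\[
\Big|\int_{\mathbb T^2}h_j(x)\Phi_N(x)\,dx\Big|\leq Cp^{1/2}N^{2/p}\leq C\log^{1/2}N .
\]
On the other hand, $\widehat h_j(0)=0$ and, by \eqref{phase}, for $n\neq0$,
\[
\lim_{j\to+\infty}\operatorname{Re}\widehat h_j(n)=\frac{\cos(3\pi/4)}{2\pi}\,|n|^{-3/2}\big(\widehat\psi(g(n))+\widehat\psi(g(-n))\big)\leq0 .
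\]
If $n=(-m,n_2)$ with $m\geq1$ and $n_2^2\leq m/3$, then $0\leq g(n)\leq1/6$, hence $\widehat\psi(g(n))\geq1/2$. Since $\widehat\Phi_N\geq0$, and $\widehat\Phi_N(n)\geq1/4$ when $|n_1|,|n_2|\leq N/2$,
\[
\lim_{j\to+\infty}\Big|\int_{\mathbb T^2}h_j(x)\Phi_N(x)\,dx\Big|\geq c\sum_{1\leq m\leq N/2}m^{1/2}m^{-3/2}\geq c\log N .
\]
For large $N$ the two estimates are incompatible.
\end{remark}

\begin{thebibliography}{99}

\bibitem{Bleher} P.~Bleher, \emph{On the distribution of the number of lattice points inside a family of convex ovals}, Duke Math. J. \textbf{67} (1992), 461--481.

\bibitem{Bourgain} J.~Bourgain, \emph{Estimations de certaines fonctions maximales}, C. R. Acad. Sci. Paris S\'er. I Math. \textbf{301} (1985), 499--502.

\bibitem{BCGT} L.~Brandolini, L.~Colzani, G.~Gigante, G.~Travaglini, \emph{$L^p$ and Weak-$L^p$ estimates for the number of integer points in translated domains}, Math. Proc. Cambridge Philos. Soc. \textbf{159} (2015), 471--480.

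\bibitem{CGG} L.~Colzani, B.~Gariboldi, G.~Gigante, \emph{Mixed $L^p(L^2)$ norms of the lattice point discrepancy}, Trans. Amer. Math. Soc. \textbf{371} (2019). Statements and numbering are quoted from arXiv:1706.04419.

\bibitem{CGG2} L.~Colzani, B.~Gariboldi, G.~Gigante, \emph{$L^p$ norms of the lattice point discrepancy}, J. Fourier Anal. Appl. \textbf{25} (2019), 2150--2195.

\bibitem{Hardy} G.~H.~Hardy, \emph{On Dirichlet's divisor problem}, Proc. London Math. Soc. (2) \textbf{15} (1916), 1--25.

\bibitem{Herz} C.~S.~Herz, \emph{Fourier transforms related to convex sets}, Ann. of Math. (2) \textbf{75} (1962), 81--92.

\bibitem{Hlawka} E.~Hlawka, \emph{\"Uber Integrale auf konvexen K\"orpern I, II}, Monatsh. Math. \textbf{54} (1950), 1--36, 81--99.

\bibitem{Hormander} L.~H\"ormander, \emph{The analysis of linear partial differential operators I}, Springer, 1983.

\bibitem{Huxley2} M.~N.~Huxley, \emph{The mean lattice point discrepancy}, Proc. Edinburgh Math. Soc. \textbf{38} (1995), 523--531.

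\bibitem{Huxley4} M.~N.~Huxley, \emph{A fourth power discrepancy mean}, Monatsh. Math. \textbf{173} (2014), 231--238.

\bibitem{ISS} A.~Iosevich, E.~Sawyer, A.~Seeger, \emph{Mean square discrepancy bounds for the number of lattice points in large convex bodies}, J. Anal. Math. \textbf{87} (2002), 209--230.

\bibitem{Kendall} D.~G.~Kendall, \emph{On the number of lattice points inside a random oval}, Quart. J. Math. Oxford Ser. \textbf{19} (1948), 1--26.

\bibitem{Nowak} W.~G.~Nowak, \emph{On the average order of the lattice rest of a convex planar domain}, Math. Proc. Cambridge Philos. Soc. \textbf{98} (1985), 1--4.

\bibitem{Schlie} S.~Schlie, \emph{On the randomized lattice-point count problem}, arXiv:2611.16769.

\bibitem{Schneider} R.~Schneider, \emph{Convex bodies: the Brunn--Minkowski theory}, 2nd ed., Cambridge University Press, 2014.

\bibitem{Wu} X.~Wu, \emph{Higher moments for lattice point discrepancy of convex domains and annuli}, arXiv:2009.03208.

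\end{thebibliography}

\end{document}
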